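\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\startproof{\bigskip \noindent {\em Proof }}
\def\endproof{\hfill $\square$ \bigskip}

\title{Monotonic zeros of incomplete gamma functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Haglund's conjecture that for every $a>0$ the zeros of the incomplete gamma function $\Gamma(z,a)$ in the first quadrant get higher as one moves to the right. Haglund made the same conjecture for the partial sums of Riemann's series for $\Xi$. We show that for every sufficiently long partial sum it is false below a critical height $1.24\ldots$ and true above it. We also disprove his conjecture for Ramanujan's $\Xi$-function and, on the Riemann hypothesis, prove all but finitely many cases of his conjecture on the motion of the zeros.
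\end{abstract}

\section*{Introduction}

This article concerns the zeros of the entire function
\[ z \mapsto \Gamma(z,a)=\int_a^\infty t^{z-1}e^{-t}\,dt \qquad (a>0) \]
and of the sums of such functions that approximate Riemann's $\Xi$-function.

Let $Q$ be the closed first quadrant. Following Haglund \cite{Hag}, a function has {\em monotonic} zeros in $Q$ if no two of them lie on the same vertical line and their imaginary parts never decrease when they are listed by increasing real part. We shall say that the zeros in a region are {\em strictly monotonic} if they are simple and any two of them satisfy
\[ (\Re z-\Re z')(\Im z-\Im z')>0. \]
A pair of zeros for which this product is negative will be called an {\em inversion}. Haglund made four conjectures on the strength of computations. Our first theorem proves his Conjecture 3.

\begin{thm}
\label{gamma}
For every $a>0$ the zeros of $\Gamma(z,a)$ in $Q$ are strictly monotonic.
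\end{thm}

These zeros have a long history. Lindhagen (for $a=1$) and Nielsen \cite{Nie} showed that there are none to the left of the line $\Re z=a$, Gronwall \cite{Gro} that there are infinitely many, and Mahler \cite{Mah} found the curve on which the rescaled zeros accumulate as $a\to\infty$. Thang and Ong \cite{TO} give a recent account of the classical results for $a=1$.

Haglund's Conjecture 1 is about Riemann's series $\Xi=\sum_1^\infty \Phi_n$, in which
\[ \Phi_n(z)=\int_0^\infty \cos(zu)\,\phi_n(u)\,du, \qquad
\phi_n(u)=\left(8\pi^2n^4e^{9u/2}-12\pi n^2e^{5u/2}\right)e^{-\pi n^2e^{2u}}. \]
Each $\Phi_n$ is a combination of four incomplete gamma functions. The conjecture says that every partial sum
\[ \Xi_N=\Phi_1+\cdots+\Phi_N \]
has monotonic zeros in $Q$. For example, his list of the zeros of $\Xi_1$ begins
\[ 14.05, \quad 20.63+2.70i, \quad 26.06+7.13i, \quad 31.50+10.73i, \ \ldots \]
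He observed that the conjecture implies the Riemann hypothesis, and his argument needs it only for infinitely many $N$. It turns out that what happens for large $N$ is decided by the function
\[ M(\sigma)=\sum_p \frac{\log p}{p^{\sigma}-p^{-\sigma}}=\frac{\zeta'}{\zeta}(2\sigma)-\frac{\zeta'}{\zeta}(\sigma), \]
which decreases from $\infty$ to $0$ on $(1,\infty)$.

\begin{thm}
\label{xi}
Let $\eta_*=1.24\ldots$ be the solution of $M(\eta_*+1/2)=\pi/4$ and write $Q_\eta=\{z\in Q:\Im z\geq\eta\}$.
\begin{enumerate}
\item[(i)] If $\eta<\eta_*$ then there is a $c>0$ such that, for all sufficiently large $N$, the function $\Xi_N$ has at least $c(\log N)^2$ disjoint inversions in $Q_\eta$.
\item[(ii)] If $\eta>\eta_*$ then, for all sufficiently large $N$, the zeros of $\Xi_N$ in $Q_\eta$ are strictly monotonic.
\end{enumerate}
\end{thm}

Conjecture 2 is the analogue of Conjecture 1 for Ramanujan's function $\tau$. The approximations are now
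\[ \Xi_{\Delta,N}(z)=\sum_{n=1}^N \tau(n)G_n(z), \qquad G_n(z)=2\int_0^\infty \cos(zu)\,e^{6u-2\pi ne^u}\,du. \]

\begin{thm}
\label{ram}
For infinitely many $N$ the zeros of $\Xi_{\Delta,N}$ in $Q$ are not monotonic.
\end{thm}

Finally, Conjecture 4 says that for each $k\geq1$ the zeros of $\Xi_k+\theta\Phi_{k+1}$ in the upper half-plane move downwards as $\theta$ goes from 0 to 1.

\begin{thm}
\label{motion}
For all sufficiently large $k$ and all $\theta\in[0,1]$, each zero $z$ of $\Xi_k+\theta\Phi_{k+1}$ with $\Im z\geq1$ is simple and satisfies $\Im(dz/d\theta)<0$. If the Riemann hypothesis is true then the same holds for each zero with $\Im z>0$.
\end{thm}

This falls short of the full conjecture since it leaves out finitely many $k$. A formal proof of the Riemann hypothesis was announced by Alp\"oge \cite{Alp} in November 2026. I do not rely on it, and the hypothesis enters only in the last sentence of Theorem \ref{motion}.

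I recall two unrefereed results on these conjectures, for which I am unable to give references. One is a computer counterexample to Conjecture 1 at $N=27$, consisting of a zero near $3143.22+0.32i$ and a real zero near $3144.89$. The other, due I believe to Baccaro, is a claimed proof of the case $k=1$ of Conjecture 4. Neither is used below, but in view of the first I claim no priority for the mere fact that Conjecture 1 has an exception. Theorem \ref{xi} shows that {\em all} large $N$ are exceptions and identifies the part of the conjecture that survives.

The reason for the critical height is easy to describe. The tail $\Xi-\Xi_N$ varies very slowly, so the non-real zeros of $\Xi_N$ are strung out closely along what is almost a level curve of $|\Xi|$. As we move to the right at height $y$, the gamma factor makes $\log|\Xi|$ decrease at rate $\pi/4$. The Euler product can make it increase at any rate less than $M(y+1/2)$. Wherever the Euler product wins, the level curve slopes downwards.

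An asymptotic argument of this kind cannot prove Theorem \ref{gamma}, which concerns every zero for every $a$. The zeros in question are the solutions of $P(z,a)=1$ where
\[ P(z,a)=\frac{1}{\Gamma(z)}\int_0^a t^{z-1}e^{-t}\,dt. \]
This is a ratio of two oscillatory integrals and there is no obvious reason why its modulus should be monotone in any direction. The next lemma shows that the oscillation can be removed altogether.

\begin{lem}
\label{key}
For $0<a\leq x$ there are positive numbers $c_k(x,a)$, increasing with $a$, such that for all real $y$
\[ |P(x+iy,a)|^2=\sum_{k=0}^\infty c_k(x,a)\prod_{j=0}^{k-1}\left((x+j)^2+y^2\right). \]
\end{lem}

The general plan of locating zeros by expanding a squared modulus in positive terms is familiar from Gasper's proofs \cite{Gas} that various special functions have only real zeros.

Lemma \ref{key} and Theorem \ref{gamma} are proved in Section \ref{keysec}. Section \ref{tailsec} makes precise the statement that the tail varies slowly, by approximating it with a rational function. The two halves of Theorem \ref{xi} are deduced in Sections \ref{below} and \ref{above}, and the last two sections deal with Theorems \ref{ram} and \ref{motion}. Throughout the article $z=x+iy$.

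\section{The key lemma and the zeros of $\Gamma(z,a)$}
\label{keysec}

We start with Lemma \ref{key}. The positivity comes from comparing the generating function of the Catalan numbers with its own logarithm: for $0\leq m\leq1/4$
\[ C(m)=\frac{2}{1+\sqrt{1-4m}}=\sum_{j=0}^\infty \binom{2j}{j}\frac{m^j}{j+1},
\qquad \log C(m)=\sum_{j=1}^\infty \binom{2j}{j}\frac{m^j}{2j}. \]

\startproof
We have
\[ |\Gamma(z)P(z,a)|^2=\int_0^a\!\!\int_0^a t_1^{z-1}t_2^{\bar z-1}e^{-t_1-t_2}\,dt_1\,dt_2. \]
Put $t_1=rv$, $t_2=r(1-v)$ and $m=v(1-v)$. Since $\max(v,1-v)=1/C(m)$, the square of integration becomes the set where $0\leq v\leq1$ and $0\leq r\leq aC(m)$. The further substitution $r=bC(m)$ gives
\begin{equation}
\label{double}
|\Gamma(z)P(z,a)|^2=\int_0^1 v^{z-1}(1-v)^{\bar z-1}\int_0^a b^{2x-1}C(m)^{2x}e^{-bC(m)}\,db\,dv.
\end{equation}
Now
\[ C(m)^{2x}e^{-bC(m)}=e^{-b}\exp\left(\sum_{j=1}^\infty \binom{2j}{j}\left(\frac{x}{j}-\frac{b}{j+1}\right)m^j\right) \]
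and every coefficient in the exponent is positive because $b\leq a\leq x$. So on $[0,1/4]$ this function is the sum of a power series $\sum_0^\infty d_k(x,b)m^k$ with positive coefficients. Define
\[ c_k(x,a)=\frac{1}{\Gamma(2x+2k)}\int_0^a b^{2x-1}d_k(x,b)\,db. \]
These numbers are positive and increase with $a$ on $(0,x]$. The inner integral in (\ref{double}) equals $\sum\Gamma(2x+2k)c_k(x,a)m^k$, and this series converges uniformly on $[0,1/4]$ since it converges at $1/4$. We may therefore integrate term by term. The beta integral
\[ \int_0^1 v^{z+k-1}(1-v)^{\bar z+k-1}\,dv=\frac{|\Gamma(z)|^2}{\Gamma(2x+2k)}\prod_{j=0}^{k-1}|z+j|^2 \]
gives the stated expansion.
\endproof

The lemma shows at once that $|P|$ increases with $y$. The fact that the coefficients increase with $a$ will give us monotonicity in the other direction.

\begin{lem}
\label{mono}
On the set where $x\geq a$ and $y\geq0$, the function $|P(x+iy,a)|$ is strictly increasing in $y$ and strictly decreasing in $x$. The derivative $\partial P/\partial z$ does not vanish there.
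\end{lem}

\startproof
Lemma \ref{key} gives the first assertion. It also shows that
\[ 0<|P(z,b)|\leq|P(z,a)| \qquad \mbox{for } 0<b\leq a. \]
For $h>0$ the usual convolution formula for gamma densities gives
\[ P(z+h,a)=\frac{1}{\Gamma(h)}\int_0^a P(z,a-r)\,r^{h-1}e^{-r}\,dr \]
and hence
\[ |P(z+h,a)|\leq P(h,a)\,|P(z,a)|. \]
The factor $P(h,a)=1-\Gamma(h,a)/\Gamma(h)$ is less than 1, which proves the second assertion. As $h\to0$ this factor is $1-h\Gamma(0,a)+O(h^2)$ with $\Gamma(0,a)>0$, which proves the third.
\endproof

We can now prove Theorem \ref{gamma}.

\startproof
We first recall the classical zero-free region. From
\[ a^{-z}\Gamma(z,a)=\int_0^\infty e^{iyu}e^{xu-ae^u}\,du \]
it is clear that there are no real zeros. If $x\leq a$ then $e^{xu-ae^u}$ is strictly decreasing in $u$, so its integral against $\sin(yu)$ is positive when $y>0$. Thus every zero in $Q$ has $x>a$.

On this half-plane $\Gamma(z,a)=\Gamma(z)(1-P(z,a))$, so the zeros are simple by Lemma \ref{mono}. Suppose that $x_1+iy_1$ and $x_2+iy_2$ are distinct zeros in $Q$ with $x_1\leq x_2$ and $y_1\geq y_2$. Then
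\[ 1=|P(x_2+iy_2,a)|\leq|P(x_1+iy_2,a)|\leq|P(x_1+iy_1,a)|=1 \]
and at least one of the inequalities is strict, which is absurd.
\endproof

\section{Estimating the tail}
\label{tailsec}

For the rest of the article
\[ s=\tfrac12-iz=\tfrac12+y-ix \qquad \mbox{and} \qquad A(z)=(s-1)\pi^{-s/2}\Gamma(1+s/2), \]
so that $\Xi(z)=A(z)\zeta(s)$. We need three standard estimates.

Fix $\eta>1/2$. For $y\geq\eta$ the functions $\zeta(s)$, $1/\zeta(s)$ and $\zeta'(s)/\zeta(s)$ are bounded. Since $|\Gamma(p+iq)|\geq\Gamma(p)(\cosh\pi q)^{-1/2}$ for $p\geq1/2$ (see \cite[5.6.7]{DLMF}), we have in this half-plane
\begin{equation}
\label{lower}
|\Xi(z)|\asymp|A(z)|\gg\pi^{-y/2}\,\Gamma\!\left(\tfrac54+\tfrac y2\right)e^{-\pi|x|/4}\gg e^{-\pi|x|/4}
\end{equation}
with constants depending on $\eta$. In particular, for each fixed $K$, we have $|A(z)|\geq e^y$ whenever $|x|\leq Ky$ and $y$ is large enough. Stirling's formula shows that as $|z|\to\infty$
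\begin{equation}
\label{logder}
\frac{A'}{A}(z)=\frac12\arg s-\frac i2\log\frac{|s|}{2\pi}+O\left(\frac1{|z|}\right) \qquad \mbox{for } y\geq-1
\end{equation}
and
\begin{equation}
\label{decay}
\log|A(z)|=-\frac\pi4|z|+o(|z|) \qquad \mbox{for } 0\leq y\leq\sqrt{|z|}.
\end{equation}

\begin{lem}
\label{tail}
Set $a=\pi(N+1)^2$ and
\[ R_N=\Xi-\Xi_N, \qquad \rho_N(z)=\frac{16a^3e^{-a}}{z^2+4a^2}. \]
The following estimates hold uniformly as $N\to\infty$.
\begin{enumerate}
\item[(i)] If $|y|\leq a$ then $R_N=\rho_N(1+O(1/a))$.
\item[(ii)] If $0\leq y\leq x$ then both $R_N-\rho_N$ and $R_N'$ are $O\left((|\rho_N|+|A|)/a\right)$.
\item[(iii)] If $\eta>1/2$ is fixed, $y\geq\eta$ and $0\leq x\leq\max(a,y)$ then $R_N=o(|\Xi|)$.
\end{enumerate}
\end{lem}

Let $\Omega$ be the union of the strip $|y|\leq a$ and the sector $0\leq y\leq2x$. For $z\in\Omega$ and $b\geq a$ we have
\begin{equation}
\label{rho}
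|z^2+4b^2|\asymp|z|^2+b^2 \qquad \mbox{and hence} \qquad \frac{\rho_N'}{\rho_N}(z)=O(1/a).
\end{equation}

\startproof
Let $n>N$ and write $b=\pi n^2$ and $V=be^{2u}$. Then
\begin{align*}
\phi_n(u)&=e^{u/2-V}(8V^2-12V),\\
\phi_n'(u)&=e^{u/2-V}(-16V^3+60V^2-30V),\\
\phi_n''(u)&=e^{u/2-V}(32V^4-224V^3+330V^2-75V).
\end{align*}
Taking $V$ as the variable of integration we find that for $y\geq0$
\begin{equation}
\label{full}
\frac12\int_{-\infty}^\infty e^{-izu}\phi_n(u)\,du=A(z)n^{-s}.
\end{equation}
Therefore
\[ \Phi_n(z)=A(z)n^{-s}+\frac12\int_0^\infty e^{izu}\phi_n\,du-\frac12\int_{-\infty}^0e^{-izu}\phi_n\,du. \]
If $y\geq2$, both integrals are bounded by $\int_{-\infty}^\infty e^{2u}|\phi_n|\,du$, which is a constant multiple of $b^{-5/4}$. So we have the crude estimate
\begin{equation}
\label{crude}
\Phi_n(z)=A(z)n^{-s}+O(n^{-5/2}) \qquad \mbox{for } y\geq2.
\end{equation}

The main step is to show that for $z\in\Omega$
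\begin{equation}
\label{single}
\Phi_n(z)=\frac{16b^3e^{-b}}{z^2+4b^2}\left(1+O(1/b)\right)+O\left(2^{-y}|A(z)|\right),
\end{equation}
where the last term can be omitted if $y\leq b$. Put $\psi=4b^2\phi_n-\phi_n''$. Two integrations by parts give
\begin{equation}
\label{parts}
(z^2+4b^2)\Phi_n(z)=-\phi_n'(0)+\int_0^\infty\cos(zu)\psi(u)\,du,
\end{equation}
and $-\phi_n'(0)=(16b^3+O(b^2))e^{-b}$. The terms of degree 4 in $\psi$ combine to form $32V^2(b^2-V^2)$, so for all complex $u$
\begin{equation}
\label{psi}
|\psi(u)|\ll|e^{u/2-V}|\,(b+|V|)^3\,(1+|V-b|).
\end{equation}
We consider four cases.

Suppose first that $|y|\leq b$. Write $V=b+r$. Since $(1+r/b)^{b/2+1/4}\leq e^{2r/3}$,
\begin{equation}
\label{right}
\int_0^\infty e^{bu}|\psi|\,du\ll b^2e^{-b}\int_0^\infty(1+r)^3e^{-r/3}\,dr\ll b^2e^{-b},
\end{equation}
and (\ref{single}) follows without its last term.

Next suppose that $y\geq4b$. For $u\leq0$ write $V=b-r$. Then
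\[ \int_{-\infty}^0e^{yu}|\psi|\,du\ll b^2e^{-b}\int_0^b(1-r/b)^{2b-1}e^r(1+r)\,dr\ll b^2e^{-b}. \]
By this and (\ref{right}), the integral in (\ref{parts}) differs by $O(b^2e^{-b})$ from
\[ \frac12\int_{-\infty}^\infty e^{-izu}\psi\,du=(z^2+4b^2)A(z)n^{-s}, \]
where we have integrated by parts and used (\ref{full}). Since $|n^{-s}|\leq2^{-y}$ we get (\ref{single}).

Now suppose that $b<y<4b$ and $x\geq Kb$, where $K\geq3$ is an absolute constant to be chosen. In view of (\ref{right}) it is enough to show that $\int_0^\infty e^{-izu}\psi\,du\ll b^2e^{-b}$. We integrate from 0 down to $-i\pi/6$ and then horizontally, as we may by the rapid decay of $\psi$. At $u=-it$ on the first piece we have $|e^{-izu}|=e^{-xt}$, $|V|=b$ and $|V-b|\leq2bt$. So by (\ref{psi}) this piece contributes
\[ \ll b^3e^{-b}\int_0^\infty(1+bt)e^{-(x-2b)t}\,dt\ll b^2e^{-b}. \]
On the second piece $V=bve^{-i\pi/3}$ with $v\geq1$, and the contribution is
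\[ \ll e^{-\pi x/6}\,b^4\int_1^\infty v^{2b+4}e^{-bv/2}\,dv\leq e^{-\pi x/6+O(b)}. \]
We fix $K$ so large that this is at most $e^{-b}$.

The remaining case is $b<y<4b$ and $x<Kb$. Here $|A(z)|\geq e^y$ by (\ref{lower}), while the rational function in (\ref{single}) is bounded by (\ref{rho}). So (\ref{single}) follows from (\ref{crude}).

We now add up (\ref{single}) over $n>N$. By (\ref{rho}) the rational functions with $n\geq N+2$ contribute $O(e^{-N}|\rho_N|)$. Fewer than $\sqrt y$ values of $n$ have $\pi n^2<y$. Hence on $\Omega$
\begin{equation}
\label{summed}
R_N=\rho_N(1+O(1/a))+O\left(\sqrt y\,2^{-y}|A|\right),
\end{equation}
where the last term can be omitted if $y\leq a$. This proves (i).

If $0\leq y\leq x$, the disc of radius 1 around $z$ lies in $\Omega$. On this disc $|\rho_N|$ changes by a bounded factor. If $y>a-1$ then by (\ref{logder}) we also have $|A|\ll|z||A(z)|$ on the disc. So (\ref{summed}), (\ref{rho}) and Cauchy's estimate give
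\[ |R_N-\rho_N|+|R_N'|\ll|\rho_N|/a+|z|\sqrt y\,2^{-y}|A| \]
at $z$, the last term being needed only if $y>a-1$. If $|z|\leq y^2$ this term is $O(|A|/a)$. If $|z|>y^2$ then $|A|\leq e^{-|z|/2}$ by (\ref{decay}), whereas $|\rho_N|\gg e^{-a}|z|^{-2}$ with $a<\sqrt{|z|}+1$, so the term is $O(|\rho_N|/a)$. This proves (ii).

For (iii), suppose first that $y\leq a$. Then $x\leq a$, so $|\Xi|\gg e^{-\pi a/4}$ by (\ref{lower}) while $R_N\ll ae^{-a}$ by (i). If $y>a$ then $x\leq y$, so $|\Xi|\asymp|A|\geq e^y$, while (\ref{crude}) gives $R_N=o(|A|)+O(1)$.
\endproof

\section{Below the critical height}
\label{below}

If $h$ is holomorphic then
\[ \frac{\partial}{\partial x}\Re h=\Re h' \qquad \mbox{and} \qquad \frac{\partial}{\partial y}\Re h=-\Im h'. \]
We shall use this to follow the level curve described in the introduction. The curve is so flat that it stays near a given height over a very long interval. Almost periodicity then guarantees that it meets a stretch on which it must descend, wherever that interval happens to lie.

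\begin{lem}
\label{inv}
Let $D$ be a Dirichlet series that converges absolutely for $\Re s>1$. Fix $\kappa>0$, $\varepsilon>0$ and $y_0>1/2+\varepsilon$, and suppose that
\[ \sup_{t\in{\bf R}}\Im D(\tfrac12+y_0+it)>\kappa. \]
Consider a sequence of functions $h$, each holomorphic on a rectangle
\[ |x-X|\leq\Lambda, \qquad |y-y_0|\leq\varepsilon, \]
where $X$ and $\Lambda$ depend on $h$ and $\Lambda\to\infty$. Suppose that $\Re h(X+iy_0)=0$ and that, uniformly on the rectangle,
\[ h'(z)=-i\Lambda-\kappa-iD(s)+o(1). \]
Then eventually $e^h-1$ has $\gg\Lambda^2$ disjoint inversions in the rectangle.
\end{lem}

\startproof
In the strip $|y-y_0|\leq\varepsilon$ the function $D(s)$ is bounded, uniformly continuous and almost periodic in $x$. So after decreasing $\varepsilon$ we can find $\delta,\ell>0$ such that every interval of length $\ell$ contains an interval $J$ of length $\delta$ with
\[ \Im D(s)\geq\kappa+\delta \qquad \mbox{for } x\in J,\ |y-y_0|\leq\varepsilon. \]
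Far enough along the sequence we have $-\Im h'\geq\Lambda/2$ and $\Re h'=O(1)$ throughout the rectangle, and $\Re h'>0$ whenever $x$ belongs to one of the intervals $J$.

Choose a constant $c\in(0,1)$ so small that $|\Re h(x+iy_0)|\leq\varepsilon\Lambda/4$ for $|x-X|\leq c\Lambda$. For each such $x$ there is a unique $\beta(x)$ within $\varepsilon/2$ of $y_0$ for which $\Re h(x+i\beta(x))=0$. By the implicit function theorem
\[ \beta'=\frac{\Re h'}{\Im h'} \qquad \mbox{and} \qquad
\frac{d}{dx}\Im h(x+i\beta(x))=\frac{|h'|^2}{\Im h'}\leq-\frac\Lambda2. \]
So $\beta$ is strictly decreasing on each $J$ in this range, and its graph over $J$ contains at least $\delta\Lambda/(4\pi)-1$ points at which $h$ is a multiple of $2\pi i$. Any two of these points form an inversion. Since the range $|x-X|\leq c\Lambda$ contains $\gg\Lambda$ disjoint intervals $J$, the lemma follows.
\endproof

To apply this to
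\[ \frac{\zeta'}{\zeta}(s)=-\sum_p\log p\,\frac{p^{-s}}{1-p^{-s}} \]
note that $w\mapsto w/(1-w)$ maps the circle $|w|=r<1$ to a circle with real centre and radius $r/(1-r^2)$. The numbers $\log p$ are linearly independent over the rationals, so by Kronecker's theorem
\begin{equation}
\label{kron}
\sup_{t\in{\bf R}}\Im\frac{\zeta'}{\zeta}(\sigma+it)=M(\sigma) \qquad \mbox{for } \sigma>1.
\end{equation}
Here is the proof of Theorem \ref{xi}(i).

\startproof
Choose $y_0$ and $\varepsilon>0$ with $\max(\eta,1/2)+\varepsilon<y_0<\eta_*$, so that $M(y_0+1/2)>\pi/4$. At $z=a+iy_0$ we have $|\Xi|>|R_N|$ by Lemma \ref{tail}(iii). At $z=2a+iy_0$, (\ref{decay}) and Lemma \ref{tail}(i) give
\[ |\Xi|=e^{-\pi a/2+o(a)}<e^{-a+o(a)}=|R_N|. \]
So $|\Xi|=|R_N|$ at a point $X+iy_0$ with $a<X<2a$. Put $\Lambda=\frac12\log(X/2\pi)$, which is asymptotic to $\log N$.

Neither $\Xi$ nor $R_N$ vanishes in the strip $|y-y_0|\leq\varepsilon$, so we can set $h=\log(\Xi/R_N)$ there. Lemma \ref{tail}(i), (\ref{rho}) and Cauchy's estimate show that $R_N'/R_N=O(1/a)$ in the strip. Hence by (\ref{logder})
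\[ h'(z)=-i\Lambda-\frac\pi4-i\frac{\zeta'}{\zeta}(s)+o(1) \]
for $|x-X|\leq\Lambda$. Since $\Xi_N=R_N(e^h-1)$, the result follows from Lemma \ref{inv} and (\ref{kron}).
\endproof

\section{Above the critical height}
\label{above}

For Theorem \ref{xi}(ii) we must compare zeros that may be far apart. Lemma \ref{tail}(ii) determines $R_N$ accurately only where $|\Xi|$ is not much larger than $|\rho_N|$, so we shall first use $\rho_N$ to show that the segment joining an offending pair stays in that region.

\startproof
Fix $\eta>\eta_*$ and let $N$ be large. By Lemma \ref{tail}(iii) every zero of $\Xi_N$ in $Q_\eta$ lies in the convex set
\[ \Sigma=\{z:y\geq\eta,\ x\geq\max(a,y)\}. \]
By (\ref{logder}) and (\ref{kron}) we have on $\Sigma$
\[ \frac{\partial}{\partial y}\log|\Xi|\geq\frac12\log a-O(1), \qquad
\frac{\partial}{\partial x}\log|\Xi|\leq\frac12\arg s+M(y+\tfrac12)+O(1/a). \]
Choose a constant $Y>\eta$ with $M(Y+1/2)\leq\pi/16$. If $y\geq Y$ we use the fact that $\arg s\leq-\pi/4+O(1/a)$ on $\Sigma$. If $y\leq Y$ we have $\arg s=-\pi/2+O(1/a)$ and $M(y+1/2)\leq M(\eta+1/2)<\pi/4$. It follows that there is a $\delta>0$, independent of $N$, such that on $\Sigma$
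\begin{equation}
\label{slopes}
\frac{\partial}{\partial x}\log|\Xi|\leq-\delta \qquad \mbox{and} \qquad \frac{\partial}{\partial y}\log|\Xi|\geq\delta.
\end{equation}

At a zero of $\Xi_N$ in $\Sigma$ we have $\Xi=R_N$. Since $|A|\asymp|\Xi|$, Lemma \ref{tail}(ii) shows that $\Xi/\rho_N=1+O(1/a)$ and $R_N'/\Xi=O(1/a)$ at this point. The second estimate together with (\ref{slopes}) shows that the zero is simple.

Suppose that $z_1$ and $z_2$ are distinct zeros in $\Sigma$ with $x_1\leq x_2$ and $y_1\geq y_2$. As we move at unit speed along the segment from $z_1$ to $z_2$, the function $\log|\Xi|$ decreases at rate at least $\delta$. So by (\ref{rho}) the function $\log|\Xi/\rho_N|$ also decreases. It is $O(1/a)$ at both ends and therefore $O(1/a)$ all along the segment. Thus $|A|\asymp|\rho_N|$ on the segment, and Lemma \ref{tail}(ii) gives $R_N\neq0$ and $R_N'/R_N=O(1/a)$ there. Consequently $\log|\Xi/R_N|$ is strictly decreasing along the segment. This is impossible since it vanishes at both ends.
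\endproof

\section{Ramanujan's function}

Write $\lambda(n)=\tau(n)n^{-11/2}$ and $L(s)=\sum\lambda(n)n^{-s}$. The functions $\Xi_{\Delta,N}$ converge to the even entire function
\[ \Xi_\Delta(z)=(2\pi)^{-6+iz}\,\Gamma(6-iz)\,L(s), \]
as is explained in \cite{Hag}. We need two facts about the coefficients. By the theorems of Mordell and Deligne \cite{Del},
\[ L(s)=\prod_p(1-\alpha_pp^{-s})^{-1}(1-\bar\alpha_pp^{-s})^{-1} \qquad \mbox{with } |\alpha_p|=1, \]
so that $|\lambda(n)|$ is at most the number of divisors of $n$. By Rankin's theorem \cite{Ran} the sequence $\lambda(n)^2$ has a finite positive mean value. With these we can prove Theorem \ref{ram}.

\startproof
Rankin's theorem implies that $\sum\lambda(n)^2/n$ diverges. Since $\lambda$ is multiplicative and $|\lambda(p^j)|\leq j+1$, it follows that $\sum\lambda(p)^2/p$ diverges, and hence so does $\sum|\lambda(p)|/p$. For $\Re s>1$
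\[ \frac{L'}{L}(s)=-\sum_p\frac{\lambda(p)\log p}{p^s}+O(1), \]
so Kronecker's theorem gives
\[ \sup_{t\in{\bf R}}\Im\frac{L'}{L}(\sigma+it)=\sum_p\frac{|\lambda(p)|\log p}{p^\sigma}+O(1). \]
This tends to infinity as $\sigma\to1$. Fix $y_0\in(1/2,1)$ for which it exceeds $\pi/2$ at $\sigma=y_0+1/2$, and fix a positive $\varepsilon<y_0-1/2$.

Next we estimate the tail $R=\Xi_\Delta-\Xi_{\Delta,N}$ in the strip $|y|\leq3$. In this proof $a=2\pi(N+1)$ and $b=2\pi n$ with $n>N$. For $u\geq0$
\[ \left|e^{6u-b(e^u-1-u)}-1\right|\leq6ue^{6u}+bu^2e^u, \]
and so
\[ e^bG_n(z)=2\int_0^\infty\cos(zu)e^{-bu}\,du+O(b^{-2})=\frac1{b+iz}+\frac1{b-iz}+O(b^{-2}). \]
Replacing $b$ by $a$ in the two fractions introduces an error $O((n-N)/N^2)$. Since $\tau(n)\ll n^{5.6}$ we obtain
\begin{equation}
\label{ramtail}
R(z)=\frac{2a\,t_N}{z^2+a^2}+O\left(N^{3.6}e^{-2\pi N}\right) \qquad \mbox{where } t_N=\sum_{n>N}\tau(n)e^{-2\pi n}.
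\end{equation}

Call $N$ good if $|t_N|\geq N^5e^{-2\pi N}$. By Rankin's theorem $|\tau(n)|\gg n^{5.5}$ for infinitely many $n$. If such an $n$ is large then either $n-1$ or $n$ is good, because $t_{n-1}-t_n=\tau(n)e^{-2\pi n}$. So there are infinitely many good $N$.

Let $N$ tend to infinity through good values. For $|x|\leq6N$ the error in (\ref{ramtail}) is $O(N^{-0.4})$ times the main term. Hence $\log|R|=-2\pi N+O(\log N)$ there, and Cauchy's estimate gives $R'/R=o(1)$ for $|x|\leq6N-1$ and $|y|\leq2$. By Stirling's formula
\[ \log|\Xi_\Delta(x+iy_0)|=-\frac{\pi x}2+O(\log x), \]
so $|\Xi_\Delta|=|R|$ at a point $X+iy_0$ with $3N<X<5N$. Put $\Lambda=\log(X/2\pi)$ and $h=\log(\Xi_\Delta/R)$. Using Stirling's formula again,
\[ h'(z)=-i\Lambda-\frac\pi2-i\frac{L'}{L}(s)+o(1) \]
for $|x-X|\leq\Lambda$ and $|y-y_0|\leq\varepsilon$. By Lemma \ref{inv} the function $\Xi_{\Delta,N}=R(e^h-1)$ has $\gg(\log N)^2$ inversions in $Q$.
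\endproof

\section{The motion of the zeros}

It remains to prove Theorem \ref{motion}. Write
\[ F=\Xi_k+\theta\Phi_{k+1}=\Xi-T \qquad \mbox{where } T=(1-\theta)R_k+\theta R_{k+1}. \]
A simple zero of $F$ moves with velocity $dz/d\theta=-\Phi_{k+1}/F'$. So it is enough to show that at each zero in question the quantity
\begin{equation}
\label{velocity}
\frac{F'}{\Phi_{k+1}}=\frac{T}{\Phi_{k+1}}\left(\frac{\Xi'}{\Xi}-\frac{T'}{T}\right)
\end{equation}
is finite and has negative imaginary part. By symmetry we may assume that $x\geq0$. All the estimates below are uniform in $\theta$.

\startproof
Let $a=\pi(k+1)^2$, $a'=\pi(k+2)^2$ and $q=(a'/a)^3e^{a-a'}=O(e^{-k})$. By (\ref{rho}) we have $\rho_{k+1}=q\rho_k(1+O(1/k))$ on $\Omega$. Hence
\[ (1-\theta)\rho_k+\theta\rho_{k+1}=\mu\rho_k(1+O(1/k)) \qquad \mbox{where } \mu=1-\theta+\theta q\in(0,1]. \]

Consider first a zero with $y\geq1$. By Lemma \ref{tail}(iii) it satisfies $x>\max(a,y)$, and then Lemma \ref{tail}(ii) gives
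\[ T=\mu\rho_k(1+O(1/k))+O(|A|/a), \qquad T'\ll(\mu|\rho_k|+|A|)/a. \]
At the zero $|T|=|\Xi|\asymp|A|$. So $|A|\ll\mu|\rho_k|$ and
\[ T=\mu\rho_k(1+o(1)), \qquad T'/T=o(1), \qquad \Phi_{k+1}=R_k-R_{k+1}=\rho_k(1+o(1)). \]
By (\ref{logder}) the expression (\ref{velocity}) is therefore
\[ \mu(1+o(1))\left(-\frac i2\log|z|+O(1)\right). \]
Since $|z|>a$, this has negative imaginary part when $k$ is large.

Now assume the Riemann hypothesis and consider a zero with $0<y<1$. Hadamard's product gives $\Xi'/\Xi=\sum1/(z-\gamma)$, where $\gamma$ runs over the zeros of $\Xi$ with multiplicity and the terms $\pm\gamma$ are taken together. All the $\gamma$ are real, so
\[ \Im\frac{\Xi'}{\Xi}(z)=-yS(z) \qquad \mbox{where } S(z)=\sum_\gamma\frac1{|z-\gamma|^2}. \]
We compare $z$ with $z_0=x+i$. The quantity $S(z_0)$ is a positive continuous function of $x$, and by (\ref{logder}) it tends to infinity with $x$. Hence $S(z)\geq S(z_0)\gg1$. Also by (\ref{logder}), the real part of $(\Xi'/\Xi)(z_0)$ is bounded, while
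\[ \left|\frac{\Xi'}{\Xi}(z)-\frac{\Xi'}{\Xi}(z_0)\right|\leq\sum_\gamma\frac1{|z-\gamma||z_0-\gamma|}\leq S(z). \]
So the real part of $(\Xi'/\Xi)(z)$ is $O(S(z))$.

By Lemma \ref{tail}(i) we have $T=\mu\rho_k(1+O(1/k))$ and $\Phi_{k+1}=\rho_k(1+O(1/k))$ throughout the strip $|y|\leq3$. Thus the holomorphic functions $T'/T$ and $\log(T/(\mu\Phi_{k+1}))$ are $O(1/k)$ for $|y|\leq2$. Both are real on the real axis, so by Cauchy's estimate their imaginary parts at $z$ are $O(y/k)$. In particular $\alpha=\arg(T/\Phi_{k+1})$ is $O(y/k)$. Apart from a positive factor, the imaginary part of (\ref{velocity}) is therefore
\[ \left(-yS(z)+O(y/k)\right)\cos\alpha+O(S(z))\sin\alpha=-yS(z)\left(1+O(1/k)\right), \]
which is negative when $k$ is large.
\endproof

\end{document}
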